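# Computable planar paths meet at computable times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weihrauch proved that two computable paths f, g joining opposite corners of the unit square have a computable common point. He left open whether f(α) = g(β) for some computable α and β, and how hard it is to find a pair of meeting times. We show that computable α and β always exist. More generally, they exist for any two computable planar paths that cannot be made disjoint by arbitrarily small perturbations. Meeting times of crossing paths can be found uniformly with four calls to the intermediate value theorem. For nowhere constant paths we determine the Weihrauch degree exactly. In that case two successive calls suffice, and no finite number of parallel calls does.

## 1. Introduction

A *path* is a continuous map [0,1] → ℝ². It is *light* if it is constant on no nondegenerate interval. A *crossing pair* consists of paths f, g in [0,1]² with

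f(0) = (0,0), f(1) = (1,1), g(0) = (0,1), g(1) = (1,0).

A *meeting* of f and g is an element of

Z(f,g) = {(s,t) : f(s) = g(t)}.

Computability is meant in the standard sense of [W00].

### Previous results

- Weihrauch [W19] proved that the ranges of a computable crossing pair share a computable point.
- The strongest general result I know is in [W22]. From a crossing pair one can compute nested rational intervals whose intersections S and T satisfy f(S) = g(T). For computable paths this gives a computable α with f(α) ∈ range(g) and a computable β with g(β) ∈ range(f). It does not give f(α) = g(β).
- A computable meeting was known to exist when f is injective. This is due to Iljazović and Pažek [IP]; see [W19, §6].

The distinction matters, because a computable point on a computable path need not have a computable preimage. Section 6 of [W19] gives such an example. It leaves open both the existence of computable meetings and the Weihrauch degree of finding a meeting.

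Two nearby statements are false. Manukyan constructed Markov computable crossing curves that do not meet (see [W19, Theorem 1.2]). Orevkov [O] and Baigger [B] constructed computable self-maps of the square without a computable fixed point. Thus degree theory alone cannot supply a computable zero of f(s) − g(t).

### New results

**Theorem A.** *For every computable crossing pair there are computable α, β ∈ [0,1] with f(α) = g(β).*

The crossing condition can be replaced by stability of the intersection.

**Theorem B.** *Let f and g be any computable planar paths. Then they have a computable meeting, or for every ε > 0 there are paths f′, g′ with disjoint ranges that are uniformly within ε of f, g.*

For the uniform results, let Meet be the problem of finding a meeting of a given continuous crossing pair. Let Meet_L be its restriction to pairs of light paths. Let IVT be the problem of finding a zero of a continuous a: [0,1] → ℝ with a(0) < 0 < a(1).

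We write ≤_W for Weihrauch reducibility, × for parallel use, and P^k for k parallel copies of P. The problem Q ⋆ P allows one call to P followed by one call to Q. See [BGP].

We also need a combinatorial problem, *tree choice* (TC).

- An instance is a sequence of events. Each event does nothing, or appends a letter to a binary word called the *stem* (initially empty), or *forbids* a finite binary word. It is promised that no prefix of any stem is ever forbidden. A word counts as its own prefix.
- A solution is a finite or infinite binary word that extends all stems and has no forbidden prefix. A finite solution must be output with an end marker.

The limit of the stems is always a solution.

**Theorem C.**

1. Meet_L ≡_W TC.
2. IVT ≤_W Meet_L ≤_W IVT ⋆ IVT, *but* Meet_L ≰_W IVT^k *for every k.*
3. IVT × IVT ≤_W Meet ≤_W (IVT × IVT) ⋆ Meet_L, *and* Meet ≰_W Meet_L.

So four calls to IVT find a meeting, and for light paths the optimal number is two. I do not determine the optimal number for general paths.

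For comparison, one call finds a common *point*, by [W22]. Finding a fixed point of a self-map of the square is equivalent to weak Kőnig's lemma [BLMP].

The main new ingredient is Lemma 3: a connected set of meetings can leave certain rectangles only through their corners.

### Conventions

We use the Euclidean norm in the plane of the paths and the maximum norm for pairs of times. We use the following standard facts.

- Maxima of continuous functions on compact intervals, and moduli of continuity, can be computed.
- Given a sequence of reals and a rational open interval, one can compute a point of the interval that differs from every term.
- The intersection of a computable nested sequence of closed rational intervals contains a computable point. Indeed, it contains a rational or is a computable singleton.
- Let C be a nested intersection of given finite unions of closed rational squares. Then "C ⊆ U" is semidecidable for effectively open U.

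## 2. Three lemmas

The first lemma is due to Miller [M]; see also [BLMP, §4]. We include the proof.

**Lemma 1.** *Let Q be a rational square. Let F: Q → ℝ² be continuous, with no zero on ∂Q and with nonzero degree. From F one can compute nested nonempty connected sets Cₙ, each a finite union of closed rational squares, such that F vanishes on C = ⋂Cₙ. In particular, C is nonempty, compact and connected.*

*Proof.* Put C₀ = Q. Suppose F has no zero on ∂Cₙ and has nonzero degree on int Cₙ. Subdivide Cₙ by a grid so fine that F varies by less than 2⁻ⁿ on each closed square. By approximating F at the centres, select a family that includes every square containing a zero, and only squares on which |F| < 4·2⁻ⁿ.

Every zero in Cₙ is interior to the union of this family. So the components of the union have zero-free boundaries, and their degrees add up to the degree on int Cₙ. Each degree is computed by adding the changes of arg F along the oriented boundary edges. Let Cₙ₊₁ be a component of nonzero degree. ∎

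Let B be an open disc. An *excursion* of f in B is a component of f⁻¹(B). It is an interval, open relative to [0,1], so it contains a rational. The idea of choosing the radius to make exit times computable appears in [W19, §3].

**Lemma 2.** *From paths f, g, a point a and rationals 0 < r₀ < r₁, one can compute r ∈ (r₀,r₁) such that the disc B = B(a,r) has the following property. For rational u one can decide whether f(u) ∈ B, and if so compute the endpoints of the excursion containing u. The same holds for g.*

*Proof.* Choose r different from all the numbers

max_{s∈[u,v]} |f(s) − a| and max_{t∈[u,v]} |g(t) − a|,

where 0 ≤ u ≤ v ≤ 1 are rational. Then f([u,v]) ⊆ B is decidable. So we can decide which rationals lie in the excursion containing u, and locate its endpoints by bisection. The same applies to g. ∎

**Lemma 3 (corner lemma).** *Let I and J be excursions of f and g in the same disc B. Let C ⊆ Z(f,g) be a connected set that meets I × J but is not contained in it. Then C contains one of the four corners of the closure of I × J.*

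*Proof.* The set I × J is relatively open in [0,1]². Since C is connected, it contains a point (s,t) that is in the closure of I × J but not in I × J. By symmetry assume s ∉ I. Then s is an endpoint of I, and f(s) ∉ B because I is a component of f⁻¹(B). Hence g(t) = f(s) ∉ B. So t ∉ J, and t is an endpoint of J. ∎

## 3. Proof of Theorem A

**Proposition 4.** *Let f, g be computable paths. Suppose F(s,t) = f(s) − g(t) has no zero on the boundary of the parameter square and has nonzero degree. Then f and g have a computable meeting.*

*Proof.* Take C ⊆ Z(f,g) from Lemma 1, and let S and T be its two projections. Then f(S) = g(T). By compactness, S and T are the intersections of the corresponding projections of the Cₙ. These projections are closed rational intervals, so S and T each contain a computable point.

If f(S) is a single point, then S × T ⊆ Z(f,g), and we are done.

Otherwise choose (s₁,t₁), (s₂,t₂) ∈ C with f(s₁) ≠ f(s₂). Choose a rational point a and rationals r₀, r₁ with

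|f(s₁) − a| < r₀ < r₁ < |f(s₂) − a|.

Let B be the disc from Lemma 2, and let I ∋ s₁ and J ∋ t₁ be excursions of f and g in B. The rectangle I × J contains (s₁,t₁) but not (s₂,t₂). By Lemma 3, one of its corners is a meeting. By Lemma 2, all four corners are computable. ∎

Now let (f,g) be a crossing pair. As in [W19], extend it to [−1,2] by f(s) = (s,s) and g(t) = (t,1−t) outside [0,1]. This creates no new meetings.

Deform the two paths linearly to the two diagonals. Throughout the deformation all meetings lie in [0,1]². So F has the same degree on [−1,2]² as (s,t) ↦ (s−t, s+t−1), namely 1. After rescaling time, Proposition 4 gives Theorem A. ∎

The same argument shows that from any crossing pair we can compute a continuum C ⊆ Z(f,g), given as in Lemma 1. We use this in Section 5.

## 4. Proof of Theorem B

**Lemma 5.** *Let f, g be computable paths with no computable meeting. Let B be a disc with rational centre given by Lemma 2, and suppose neither path lies entirely in B. Then there are computable paths f′, g′ such that:*

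1. *f′ = f outside f⁻¹(B), and f′ maps f⁻¹(B) into the closure of B, and likewise for g′;*
2. *range(f′) ∩ range(g′) ⊆ (range(f) ∩ range(g)) ∖ B;*
3. *f′ and g′ have no computable meeting.*

*Proof.* Consider an excursion of f with endpoints p < q. If f(p) and f(q) both lie on ∂B, let f′ interpolate affinely between them on [p,q]. Otherwise the excursion contains 0 or 1, and exactly one of f(p), f(q) lies on ∂B. In that case let f′ be constantly that point on [p,q]. Outside the excursions put f′ = f. Define g′ in the same way. Then (1) holds.

To approximate f′ within η, choose N such that f varies by less than η on intervals of length 1/N. Make the replacement only on the finitely many excursions that contain a point j/N. These can be found by Lemma 2 and its proof. Any other excursion has length at most 1/N. On it, f′ lies in the convex hull of the values of f, so |f′ − f| ≤ η. Thus f′ is continuous and computable, and so is g′.

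We claim that f′ and g′ have no common point in B. Such a point would lie on two nondegenerate chords, coming from excursions I = (p,q) of f and J = (p′,q′) of g. The corners of I × J are computable, so none is a meeting of f and g. The chords therefore have four distinct endpoints and cross transversally. Hence on R = [p,q] × [p′,q′] the map f′(s) − g′(t) is an invertible affine map with an interior zero. Its degree is ±1.

The linear homotopies from f to f′ and from g to g′ keep I and J mapped into B, by convexity. They also fix the images of the four endpoints, which lie on ∂B. During the homotopy, a meeting on ∂R would therefore have to be a corner, and we have excluded this. So f(s) − g(t) also has degree ±1 on R. Proposition 4, applied after a computable affine change of times, gives a computable meeting of f and g. This contradiction proves the claim.

Now suppose f′(s) = g′(t) = x. By the claim, x ∉ B. So either s is in no excursion, or f′ is constant on the excursion containing s. In both cases x = f(s*), where s* is s or an endpoint of an excursion. Likewise x = g(t*). This proves (2). If s and t were computable, then s* and t* would be computable too, which proves (3). ∎

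*Proof of Theorem B.* If one path is constant, approximate the other by a polygonal path and move the constant slightly off it.

So assume that neither path is constant and that there is no computable meeting. Choose a rational δ > 0 such that 8δ < ε and both ranges have diameter greater than 18δ.

The discs B(a,3δ/4) with a ∈ δℤ² cover the plane. Take finitely many that cover range(f) ∩ range(g). Split their centres into four classes by the parities of the coordinates of a/δ. Going through one class after another, apply Lemma 5 to the current pair at each centre, with a radius in (3δ/4,δ).

Discs in one class have disjoint closures. So each value of a path moves at most once per class, and by less than 2δ. The total displacement is less than 8δ. In particular both ranges always have diameter greater than 2δ, so Lemma 5 applies at every step. By (2), the final ranges are disjoint. ∎

**Two limits of these theorems.** Mere intersection is not enough in Theorem B. Take f(s) = (s,0) and g(t) = (t,h(t)), where h ≥ 0 is computable and has zeros but no computable zero [W00].

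Also, Proposition 4 fails for a path and a surface in ℝ³. Let H be the Orevkov–Baigger map on [0,1]², and let ρ be the nearest-point retraction of [−1,2]² onto [0,1]². Then G(t) = t − H(ρ(t)) has degree 1 and no computable zero. For f(s) = (0,0,s) with |s| ≤ 1, and g(t) = (G(t),0), the map f(s) − g(t) has degree ±1 and no computable zero.

## 5. Uniform upper bounds

Let XC be interval choice: given a nested sequence of closed rational subintervals of [0,1], find a point in their intersection. We use the equivalence XC ≡_W IVT [BG, Theorem 6.2].

**Proposition 6.** TC ≤_W XC ⋆ XC.

*Proof.* Let I_σ be the interval assigned to the binary word σ in the middle-thirds construction. The first call returns a point ξ that lies in I_σ for every stem σ.

Compute an infinite word y as follows. After writing τ, search for a confirmation of ξ < min I_{τ1} or of ξ > max I_{τ0}. Write 0 in the first case and 1 in the second. One of the two inequalities always holds, and y extends every stem.

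The prefixes of y that are solutions are those with length in some nonempty interval [a,b] of ℕ ∪ {∞}. We can approximate a from below and b from above. Put e_k = 1 − 2⁻ᵏ and e_∞ = 1. The second call returns ζ ∈ [e_a,e_b].

For k = 0,1,…, search for a confirmation of ζ < e_{k+1} or of ζ > e_k. In the first case end the output. In the second, output the next letter of y and continue. If the output ends with length k, then a ≤ k ≤ b. If it never ends, then ζ = 1 and b = ∞. ∎

**Proposition 7.** Meet_L ≤_W TC.

*Proof.* Given a light crossing pair, compute a continuum C ⊆ Z(f,g) as in Section 3.

*Candidates.* For each k we compute a finite list of points, the *candidates of level k*, such that:

(a) the open balls of radius 2⁻ᵏ around them cover C;

(b) if diam C ≥ 2⁻ᵏ, the balls around those candidates that lie in C already cover C.

By lightness we can compute a rational δ > 0 such that f and g map every dyadic interval of length 2^{−k−1} to a set of diameter greater than 2δ. Excursions in discs of radius less than δ then have length less than 2⁻ᵏ.

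Choose N such that f and g vary by less than δ/4 on intervals of length 1/N. For all u, v ∈ {0,1/N,…,1}, apply Lemma 2 with centre f(u) and radius in (δ/2,δ). If g(v) lies in the disc, list the four corners of I × J, where I ∋ u and J ∋ v are the excursions.

A meeting within 1/N of (u,v) lies in this rectangle I × J, so the rectangles cover C. Each has diameter less than 2⁻ᵏ, so Lemma 3 gives (b). Add a sufficiently fine grid to the list to obtain (a). Different list entries count as different candidates, even if they are equal as points.

*Deletion.* Initially all candidates are *live*. We delete them one at a time. A candidate c of level k is deleted when we have confirmed both that c ∉ C and that the balls around the other live candidates of level k cover C.

Thus the live balls of each level always cover C. By (b), if diam C ≥ 2⁻ᵏ, every level-k candidate outside C is eventually deleted.

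Call a level-k candidate *central* if C lies in the open ball of radius 3·2⁻ᵏ around it. This is semidecidable. If diam C < 2·2⁻ᵏ, then at every moment some live candidate of level k is central.

*The tree.* Nodes are finite sequences (c₀,…,c_m) of distinct candidates whose levels satisfy k₀ = 0 and k_{i+1} ∈ {k_i, k_i+1}. A node is *coherent* if

‖c_i − c_j‖ ≤ 6·2^{−k_i} for all i < j.

Incoherence is semidecidable. A node consisting of central candidates is coherent.

We describe an instance of tree choice on this finitely branching tree. To make it binary, code the children of each node by blocks of a fixed positive length and forbid the unused blocks. When decoding a solution, discard an incomplete last block.

Start the stem with a live central candidate of level 0. Then dovetail the deletions with the following rules, where k is the level of the last entry of the stem.

- If that entry has been deleted, append a live central candidate of level k.
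- If diam C < 2⁻ᵏ has been confirmed, append a live central candidate of level k+1.
- Forbid any node that is not a prefix of the current stem, once it is found incoherent or its last entry is deleted.

Other activity is paused during each search for a central candidate. The search succeeds because the required bound on diam C is already known. Each new stem is coherent and ends in a live candidate, so it has not been forbidden. Hence the instance is valid.

*Decoding.* Let x be a solution. All its finite prefixes are coherent. If x is infinite, its levels tend to infinity, since its entries are distinct. Let c be the last entry or the limit of x. We can compute c within 6·2⁻ᵏ by reading x until it ends or reaches level k.

If the stem grows forever, x is its limit. All entries are then central, so c ∈ C.

Otherwise let κ be the level of the last entry of the final stem. Then diam C ≥ 2^{−κ}. That entry and all later entries of x have level at least κ and are never deleted. So they lie in C, and again c ∈ C. ∎

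**Proposition 8.** Meet ≤_W (XC × XC) ⋆ Meet_L.

*Proof.* We make the classical monotone–light factorization effective. Enumerate the nondegenerate closed rational intervals I_i ⊆ [0,1]. With diam ∅ = 0, put

m_f(s) = c · Σ_i 2⁻ⁱ diam f(I_i ∩ [0,s]),

where c > 0 is chosen so that m_f(1) = 1. This is a continuous nondecreasing map of [0,1] onto itself, computable from f.

If f is constant on an interval, every summand is constant there. If not, the interval contains some I_i on which f is nonconstant, and that summand increases. So f and m_f have the same intervals of constancy. Hence f = f₁ ∘ m_f for a unique continuous f₁, and f₁ is light.

To compute f₁(u) within η, search for a rational point y such that every s ∈ [0,1] satisfies m_f(s) ≠ u or |f(s) − y| < η. This condition is semidecidable by compactness.

Factor g = g₁ ∘ m_g in the same way. Use Meet_L to find (u,v) with f₁(u) = g₁(v). The intervals m_f⁻¹(u) and m_g⁻¹(v) can be approximated from outside. Two parallel calls to XC choose points s and t in them, and then f(s) = g(t). ∎

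## 6. Separations

We may assume that an IVT instance a maps into [−1,1], with a(0) = −1 and a(1) = 1. To arrange this, multiply by a large integer and truncate.

The light crossing pair

f(s) = (s, (1+a(s))/2), g(t) = (t, (1−a(t))/2)

shows that IVT ≤_W Meet_L. Given two instances a and b, the crossing pair

f(s) = ½(1+a(s), 1+a(s)), g(t) = ½(1+b(t), 1−b(t))

has Z(f,g) = a⁻¹(0) × b⁻¹(0). So IVT × IVT ≤_W Meet.

In the next two proofs, Φ is the map that translates instances. The map Ψ takes the original instance and an oracle answer and returns a solution.

**Proposition 9.** XC × XC ≰_W TC.

*Proof.* Suppose Φ, Ψ form a reduction. Call a finite input *admissible* if its intervals in the first coordinate are nondegenerate and those in the second all equal [0,1].

Suppose some admissible input has no admissible extension on which Φ lengthens the stem. Let σ be the stem and J the current first interval. Then σ is a valid oracle answer for every infinite admissible continuation. Repeat J until Ψ, given σ, has determined the first coordinate within |J|/10. Then shrink J to a nondegenerate interval that excludes all values still possible. This is a contradiction.

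Hence there is an input p, with all prefixes admissible, whose limit stem x is infinite. After reading finite prefixes of p and x, Ψ determines the second coordinate within 1/10. Follow p far enough to include its prefix that was read and to put the prefix of x that was read into the stem. Then shrink the second interval to exclude all values still possible. This is again a contradiction. ∎

Kihara and Pauly [KP] showed that XC ⋆ XC does not reduce to convex choice in any finite dimension, and hence not to XC^k. We need the latter conclusion for TC.

**Proposition 10.** TC ≰_W XC^k *for every k ≥ 1.*

*Proof.* Suppose Φ, Ψ form a reduction. For a finite event sequence ρ, let Q(ρ) ⊆ [0,1]^k be the last box produced by Φ on ρ, initially the whole cube. For an instance p, let Q(p) be the intersection of the boxes along p.

A *history* is a finite sequence of events, each idle or forbidding a word of the form 0ⁱ1. These words are pairwise incomparable. An *N-cell* is a closed dyadic cube of side 2^{−N} in [0,1]^k.

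*Claim.* Given a history and a word ν, we can extend the history by idle events and find N and a set U of N-cells with the following property. Let p be an instance extending the new history, and W an N-cell meeting Q(p). If W ∈ U, then p has a solution extending ν. If W ∉ U, then p has a solution not extending ν.

To prove this, let p₀ continue the history idly forever. Give oracle answers to Ψ as k-tuples of binary expansions. The expansions of points of Q(p₀) form a compact set. So there is N such that, for all these answers, N events and N digits per coordinate determine whether the output extends ν. Let U consist of the cells whose digits give the answer yes.

Follow p₀ for at least N events, and until its box meets only N-cells that meet Q(p₀). If W meets Q(p) for a continuation p, some valid oracle answer begins with the digits of W. Applying Ψ to it gives the required solution. This proves the claim.

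For a box Q = ∏[a_i,b_i], put y(Q) = (−a₁,b₁,…,−a_k,b_k). Its *N-profile* is ⌊2^N y(Q)⌋, taken coordinatewise. For fixed N there are finitely many profiles, and shrinking a box cannot increase its profile. If the N-profile of Q is at most that of Q′ in every coordinate, then every N-cell meeting Q also meets Q′.

Starting with the empty history, do the following for n = 0,…,4^k.

- Choose a word νₙ of the form 0ⁱ1 that has been neither chosen nor forbidden.
- Apply the claim to νₙ, obtaining Nₙ and Uₙ.
- Among the extending histories that forbid none of ν₀,…,νₙ, pass to one that minimizes the sum of the entries of the Nₙ-profile.

After step n, any extending history that forbids none of ν₀,…,νₙ has the same Nₙ-profile.

Let ρ be the final history and Q = Q(ρ). For each n, form ρₙ from ρ by forbidding νₙ and then idling until Qₙ = Q(ρₙ) meets no cell of Uₙ. This must happen, by the claim and compactness.

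Let Eₙ be the set of coordinates in which the Nₙ-profile of Qₙ is smaller than that of Q. There are only 4^k sets of coordinates, so E_j = E_l for some j < l. Compare Q_j and Q_l in a coordinate e.

- Suppose e ∈ E_j. Since ρ_l forbids none of ν₀,…,ν_j, the boxes Q_l and Q have the same N_j-profile. Hence y_e(Q_j) < y_e(Q_l).
- Suppose e ∉ E_j = E_l. Then the N_l-profiles of Q_l and Q agree at e, and Q_j ⊆ Q.

So the N_l-profile of Q_j is at most that of Q_l. Therefore Q_j meets no cell of U_l.

But ρ_j forbids no prefix of ν_l, so it extends to an instance p with stem ν_l. The nonempty box Q(p) ⊆ Q_j meets an N_l-cell outside U_l. By the claim, p has a solution that does not extend its stem, which is impossible. ∎

## 7. Encoding tree choice in two paths

**Proposition 11.** TC ≤_W Meet_L.

We start with two paths that run along a common segment, and give each word a zigzag in this segment. Meetings between the first strand of f and the third strand of g in a zigzag encode its word. Arbitrarily small perturbations can either remove these meetings or remove all the others.

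"PL" means piecewise linear with finitely many pieces and rational data.

### Local models

Let M = [m,m′] be a nondegenerate rational interval. An *M-map* is a nowhere constant PL map z: ℝ → ℝ that maps M onto M and is the identity outside a compact subset of int M. Put d(s) = min(s−m,0) + max(s−m′,0). The *model* for (M,z) is the pair

φ(s) = (z(s), d(s)), ψ(t) = (z(t), −d(t)).

Its meetings are the (s,t) ∈ M² with z(s) = z(t). We call its four rays outside M the *tails*.

Let λ, μ be increasing rational affine maps taking M into (0,1). A light PL crossing pair (f,g) has *type* (M,z,λ,μ) if:

- Z(f,g) ⊆ λM × μM;
- some PL embedding H of a neighbourhood of M × {0} into (0,1)² satisfies fλ = Hφ and gμ = Hψ near M.

The meetings of such a pair are the images under λ × μ of the meetings of the model.

Suppose light PL pairs (φ_h,ψ_h) converge uniformly to the model as h → 0. Suppose also that they agree with it outside neighbourhoods shrinking to M, and that all their meetings lie in M². For small h, transporting them by H, λ and μ gives light PL crossing pairs (f_h,g_h) converging to (f,g), with

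Z(f_h,g_h) = (λ × μ) Z(φ_h,ψ_h).

Indeed, in a fixed small neighbourhood of λM × μM this follows from the injectivity of H. Outside that neighbourhood, |f(s) − g(t)| has a positive lower bound. So it suffices to describe perturbations of the model.

For a rational interval D, let w_D be the identity outside D and map each third of D affinely onto D, in the order increasing, decreasing, increasing. Let ℓ_D and r_D be the increasing affine maps taking D onto its first and last thirds.

**Lemma 12.** *Let (f,g) have type (M,z,λ,μ), and let D be a nondegenerate closed rational interval in int M.*

1. *(Fold.) Type (M, w_D∘z, λ, μ) can be reached by a perturbation that tends to 0 with the length of D.*
2. *(Unfold.) If z = w_D∘z′ for an M-map z′, then type (M,z′,λ,μ) can be reached by arbitrarily small perturbations.*
3. *(Descend.) If z = v∘w_D, where v is a K-map and K is the middle third of D, then type (K,v,λℓ_D,μr_D) can be reached by arbitrarily small perturbations.*

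*Proof.* (1) Replace the model by the model for w_D∘z.

(2) Write w = w_D. For rational 0 < h < 1, consider the Hénon-type map

E_h(x,y) = (w(x) + hy, h(w(x) − x) + h²y).

It is a PL homeomorphism of the plane, since E_h(x,y) = (X,Y) is equivalent to x = X − Y/h and y = (X − w(x))/h.

For times in [m−h,m′+h], let (φ_h,ψ_h) be the image under E_h of the model for z′. Outside [m−2h,m′+2h], keep the old model. Interpolate affinely in between. These pairs converge to the model for z.

For times before m, both paths lie strictly to the left of x = m, on opposite sides of the x-axis. For times after m′, both lie strictly to the right of x = m′, again on opposite sides. For times in M, their first coordinates lie in M. So the meetings are exactly those of the model for z′. The new embedding is H∘E_h.

(3) Write D = [a,b] and K = [c,c′]. First suppose v is the identity. Replace the central parts of the model by the polygons with vertices

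φ_h: (m−h,−h), (c,0), (c′,0), (b,h), (a,h), (m′+h,h);

ψ_h: (m−2h,2h), (b,2h), (a−h,2h), (a−h,h), (c,0), (c′,0), (m′+h,−h).

Parametrize φ_h so that its first coordinate is w_D. Do the same for ψ_h, except during a time interval of length h around the second turning point of w_D. During that interval it makes the detour to x = a−h. These pairs converge to the model.

We locate their common points.

- To the left of x = c, the path φ_h has negative height, or has height h with x ≥ a. There ψ_h has positive height, equal to h only at x = a−h.
- To the right of x = c′, the path ψ_h has negative height, or has height 2h with x ≤ b. There φ_h has positive height, which is at most h when x ≤ b.
- Over K, the three strands of φ_h have heights 0, h, h. Those of ψ_h have heights 2h, 2h, 0.

So the ranges meet exactly in K × {0}. The paths traverse this segment during ℓ_D K and r_D K, respectively.

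For general v, compose both paths with (x,y) ↦ (v(x),y). This map preserves heights, preserves the strip over K, and is the identity outside the strip. So all meetings still lie in ℓ_D K × r_D K, and the pairs converge to the model for z.

Near K, the pair (φ_hℓ_D, ψ_h r_D) is the model for (K,v), except that the slopes of the four tails are multiplied by positive constants. A PL homeomorphism of the plane accounts for these constants. Take it to fix the strip over K and the x-axis, and to be affine on each sector into which the model's tails cut the rest. Composing it with H gives the new embedding. ∎

All these objects are finite rational data, and the required conditions on them are decidable. So each move can be carried out effectively within any prescribed tolerance.

### The construction

Fix an instance of TC. By inserting idle events, assume that the event at stage n ≥ 1 involves only words of length at most n. After stage n, call a word *active* if it properly extends the current stem, has length at most n, and has no prefix forbidden so far.

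Start with the model for M_∅ = [0,1] and z = id, restricted to times in [−1,2]. Rescale time to [0,1], and rescale [−1,2] × [−1,1] to the unit square. This gives a crossing pair (f₀,g₀) of type (M_∅,id,λ_∅,μ_∅).

When a nonempty word τ is created, it receives an interval D_τ, with middle third M_τ. The intervals of the two children of a word π will be disjoint and lie in int M_π. For a child τ of π, put

λ_τ = λ_π ℓ_{D_τ}, μ_τ = μ_π r_{D_τ}.

Define the closed rectangles

R_τ = λ_τM_τ × μ_τM_τ, R_τ⁺ = λ_τD_τ × μ_τD_τ,

the first also for τ = ∅. Then R_τ ⊆ int R_τ⁺ ⊆ R_π, and the rectangles R⁺ of two siblings are disjoint.

We maintain the following invariant.

> If σ is the stem after stage n, then (fₙ,gₙ) has type (M_σ,z,λ_σ,μ_σ). Here z is the composition of the maps w_{D_τ} for active τ, with each word's map applied before those of its extensions.

Maps of incomparable words commute, because their intervals are disjoint. So z is well defined.

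At stage n, first use Fold to create both children of each word of length n−1 that is active or is the stem. Then process the event.

- If it forbids an active word τ, use Unfold to remove τ and its active extensions, longest first.
- If it extends the stem to τ, remove the sibling of τ and its active extensions in the same way, if they are present. Then Descend with D = D_τ.
- Otherwise do nothing.

This preserves the invariant.

After an active word τ has been forbidden, R_τ⁺ contains no meeting. To see this, let π be the parent of τ. A point of R_τ⁺ has the form (λ_π x, μ_π x′), with x in the first third of D_τ and x′ in the last third. Its model times are

s = λ_σ⁻¹λ_π x and t = μ_σ⁻¹μ_π x′.

In evaluating z we may apply the maps of the active prefixes of τ first. They undo the successive maps ℓ and r, taking s to x and t to x′. All other active words are incomparable with τ, so their maps fix D_τ. Thus z(s) = x ≠ x′ = z(t).

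After stage n, compute a rational εₙ ∈ (0,1) such that every pair within εₙ of (fₙ,gₙ) has these properties:

- it has no meeting at distance at least 2⁻ⁿ from R_σ, where σ is the current stem;
- it has no meeting in R_τ⁺, if an active word τ was forbidden at this stage;
- both paths are nonconstant on every dyadic interval of length 2⁻ⁿ.

Such an εₙ can be found by compactness. Keep the total perturbation at stage n+1 below 2^{−n−1} min_{j≤n} ε_j.

The pairs then converge effectively to a light crossing pair (f,g). Its meetings lie in R_σ for every stem σ. They avoid R_τ⁺ for every τ that was forbidden while active.

### Decoding

Given a meeting (s,t) of f and g, output a word x as follows. Suppose τ has been output so far. Run the construction through stage |τ|+1. If τ received no children, stop. Otherwise search for a confirmation of one of these statements:

- (s,t) ∈ int R_{τi}⁺ for some i. In this case output i and continue.
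- (s,t) ∉ R_{τ0} ∪ R_{τ1}. In this case stop.

At least one of them holds.

If τi is a prefix of a stem, then (s,t) ∈ R_{τi}, so the procedure must output i. Hence x extends every stem.

Suppose a prefix of x is forbidden. Consider the first stage at which this happens, and let τ be that prefix. Both τ and the current stem are prefixes of x, and τ is not a prefix of the stem. So τ was active when it was forbidden, and (s,t) ∉ R_τ⁺. But the procedure output τ only after confirming (s,t) ∈ R_τ⁺. This contradiction shows that x is a solution, and proves Proposition 11. ∎

*Proof of Theorem C.* Part 1 is Propositions 7 and 11. Part 2 follows from part 1, Propositions 6 and 10, and the first example in Section 6. Part 3 follows from part 1, Propositions 8 and 9, and the second example in Section 6. ∎
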